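\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\PH}{\mathrm{PH}}
\newcommand{\disk}{\mathbb{D}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Weighted integrability of polyharmonic functions in general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when a solution of $\Delta^Nu=0$ in a bounded domain must vanish if it is $p$-integrable against a given power of the distance to the boundary. The answer was known for the disk and, when $p\ge\frac{n-2}{n-1}$, for the ball of $\bbR^n$, $n\geq3$. We prove that in this range every smooth domain behaves as the ball does. In the plane we treat all $p>0$. For every $N$ we determine the critical curve of generic analytic Jordan domains and of ellipses, and we express that of analytic quadrature domains through finitely many integers. For the biharmonic equation we solve the problem in all analytic Jordan domains: exactly three curves occur, and the vertices of the boundary decide between two of them. The disk is extremal and is characterized by its critical curves.
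\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\bbR^n$, $n\ge2$, be a bounded domain, and let $\delta(x)$ be the distance from $x$ to $\partial\Omega$. Solutions of $\Delta^Nu=0$ are called $N$-harmonic. For $0<p<\infty$ and real $\alpha$, let $\PH^p_{N,\alpha}(\Omega)$ consist of the $N$-harmonic functions in $\Omega$ with
\[
\int_\Omega|u|^p\delta^\alpha\,dV<\infty .
\]
For negative $\alpha$ this is a boundary condition in the mean. The corresponding uniqueness question is due to Borichev and Hedenmalm \cite{BH}. Liu, Per\"al\"a and Si \cite{LPS} state it for general $\Omega$.

\begin{problem}\label{prob}
Given $\Omega$, find all $(N,p,\alpha)$ such that $\PH^p_{N,\alpha}(\Omega)=\{0\}$.
\end{problem}

Let $\beta_\Omega(N,p)$ be the infimum of those $\alpha$ for which the space is nontrivial. Its graph as a function of $p$ is the \emph{critical curve}. Put
\[
\beta^*(N,p):=\min\bigl\{-1-(N-1)p,\ \max\{-1-Np,\,-n-(N-n)p\}\bigr\},
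\]
and, when $n=2$,
\[
T_j(M):=\max\{-1-(N+j-1)p,\ -2-(N+j-1-M)p\}.
\]
The sawtooth theorem of \cite{BH} says that for the unit disk
\begin{equation}\label{disk}
\beta_\disk=\min\{\beta^*,\,T_2(4),\,T_3(6),\dots,T_N(2N)\}.
\end{equation}
For the ball in dimension $n\ge3$, the critical curve equals $\beta^*$ when $p\ge\frac{n-2}{n-1}$ \cite{LPS}.

Both results rest on the cellular decomposition, which is tied to the sphere. Borichev and Hedenmalm point out that for $N=2$ the answer changes if the disk is replaced by an ellipse, and that quadrature domains are involved \cite[\S\S1.4--1.5]{BH}. Hedenmalm \cite{Hed} studied the related question of vanishing to high order on a boundary arc. He showed that this forces an algebraic relation for the Schwarz function, and that no nontrivial biharmonic function in a noncircular ellipse vanishes to order three on an arc.

Our first theorem removes all symmetry from the result of \cite{LPS}.

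\begin{theorem}\label{thmA}
Let $\Omega\subset\bbR^n$ be a bounded domain with $C^\infty$ boundary. Let $p\ge\frac{n-2}{n-1}$ if $n\ge3$, and $p\ge\frac13$ if $n=2$. Then $\PH^p_{N,\alpha}(\Omega)=\{0\}$ if and only if $\alpha\le\beta^*(N,p)$.
\end{theorem}

For smaller $p$ the domain matters. An \emph{analytic Jordan domain} is a domain $\Omega=\varphi(\disk)$ with $\varphi$ univalent in a neighborhood of $\overline\disk$. It is a quadrature domain precisely when $\varphi$ is rational \cite{AS}.

\begin{theorem}\label{thmB}
Let $\Omega=\varphi(\disk)$ be an analytic Jordan domain, $N\ge2$ and $0<p<\infty$.
\begin{enumerate}
\item[(i)] We have $\beta_\disk\le\beta_\Omega\le\beta^*$.
\item[(ii)] Suppose that $1,\varphi,\dots,\varphi^{N-1}$ are linearly independent over the ring of functions holomorphic in $\{1<|\zeta|\le\infty\}$, or that $\Omega$ is a noncircular ellipse. Then $\beta_\Omega=\beta^*$.
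\item[(iii)] Suppose that $\varphi$ is rational of degree $m$. For $2\le j\le N$, let $M_j$ be the least integer $M$ such that some $N$-harmonic $u\ne0$ satisfies
\begin{equation}\label{polebound}
|u(x)|\lesssim\delta(x)^{N+j-1}\sum_{a\in Z}|x-a|^{-M}
\end{equation}
for some finite set $Z\subset\partial\Omega$. Then $2j\le M_j<\infty$ and
\[
\beta_\Omega=\min\{\beta^*,\,T_2(M_2),\dots,T_N(M_N)\}.
\]
Moreover, $M_N=2mN+O(1)$ as $N\to\infty$.
\end{enumerate}
In {\rm(ii)} and {\rm(iii)}, the space $\PH^p_{N,\alpha}(\Omega)$ is trivial also at $\alpha=\beta_\Omega(N,p)$.
\end{theorem}

The first hypothesis in (ii) holds for all $N$ if $\varphi$ is a transcendental entire function. It also holds if $\varphi$ has a circle $|\zeta|=R$ as natural boundary, which is the generic case in the sense of Baire. For $N=2$ it says exactly that $\varphi$ is not rational.

For $N=2$ the classification can be made fully explicit. Let $\varphi$ be rational of degree $m$. Let $\mathfrak d$ be the sum of the polar divisors of $\varphi(\zeta)$ and $\overline{\varphi(1/\bar\zeta)}$, and let $L$ be the $(2m+1)$-dimensional space of rational functions with poles bounded by $\mathfrak d$. Transfer these functions to $\partial\Omega$ by $\varphi$. A \emph{vertex} is a critical point of the curvature $\kappa$ of $\partial\Omega$. To a vertex $a$ we attach the functional
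\[
\ell_a(h):=h_{sss}(a)+\kappa(a)^2h_s(a),\qquad h\in L,
\]
where $s$ is arc length.

\begin{theorem}\label{thmC}
Let $\Omega=\varphi(\disk)$ be any analytic Jordan domain and $0<p<\infty$. Then $\PH^p_{2,\alpha}(\Omega)=\{0\}$ if and only if $\alpha$ is at most
\begin{enumerate}
\item[(a)] $\beta^*(2,p)$, if $\varphi$ is not rational;
\item[(b)] $\min\{\beta^*(2,p),\,\max\{-1-3p,\,-2+2p\}\}$, if $\varphi$ is rational and the functionals $\ell_a$ of all the vertices are linearly independent;
\item[(c)] $\min\{\beta^*(2,p),\,\max\{-1-3p,\,-2+p\}\}=\beta_\disk(2,p)$, if $\varphi$ is rational and they are linearly dependent.
\end{enumerate}
If $\varphi$ has degree $m$ and $\partial\Omega$ has $v$ vertices, then {\rm(b)} holds when $v\le m/2$, and {\rm(c)} holds when $v\ge2m-2$. In particular, {\rm(c)} holds whenever $m\le3$.
\end{theorem}

All three cases occur arbitrarily close to the disk. Examples are $(e^{\varepsilon\zeta}-1)/\varepsilon$, $\zeta+\varepsilon\zeta^3+\varepsilon'\zeta^8$ and $\zeta+\varepsilon\zeta^3$, where $0<\varepsilon'\ll\varepsilon\ll1$. The last two curves have four vertices, since $\kappa=1+3\varepsilon\cos2\theta+O(\varepsilon^2+\varepsilon')$ in $C^2$.

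In case (iii) of Theorem \ref{thmB}, $\beta_\Omega(N,p)=-1-(2N-1)p$ exactly when $p\le1/M_N$. This gives the following.

\begin{corollary}
The critical curves of an analytic Jordan domain determine whether $\varphi$ is rational and, if so, its degree. In particular, $\beta_\Omega=\beta_\disk$ for all $N$ and $p$ only if $\Omega$ is a disk.
\end{corollary}

In the plane, the cellular decomposition is replaced by an underdetermined system of ordinary differential equations for the boundary jets of $u$. The teeth of the critical curve are read off from a normal form of this system. The link between $\partial^Nu$ and the Schwarz function is taken from \cite{Hed}, and the normal form is that of Brunovsk\'y \cite{Bru} in linear control theory. We do not settle the range $p<\frac{n-2}{n-1}$ for $n\ge3$, which \cite{LPS} leaves open for the ball.

Section 2 collects standard facts, and Section 3 proves Theorem \ref{thmA}. Section 4 introduces the jet system. Theorems \ref{thmB} and \ref{thmC} are proved in Sections 5--7, and Section 8 lists what remains open.

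\section{Preliminaries}

In this section and the next, $\Omega\subset\bbR^n$ is bounded and has $C^\infty$ boundary.

\subsection{Decay in the mean}
We write $\alpha=-1-\sigma p$ and
\[
E^p_\sigma:=L^p(\Omega,\delta^{-1-\sigma p}dV),\qquad \eta:=(n-1)(1/p-1).
\]
Thus $\sigma$ is an order of vanishing. For $a\in\partial\Omega$, direct integration gives
\begin{equation}\label{model}
\delta^k|x-a|^{-M}\in E^p_\sigma\quad\text{if }\sigma<\min\{k,\ k-M+(n-1)/p\}.
\end{equation}

Fix a decomposition of $\Omega$ into dyadic Whitney cubes $Q$, with sides $\ell_Q$ and centers $x_Q$. Put $F_Q:=\sup_Q|F|$ and, for dyadic $t$,
\[
I_p(F,t):=\Bigl(t^{n-1}\sum_{\ell_Q=t}F_Q^p\Bigr)^{1/p}.
\]
Clearly
\begin{equation}\label{embed}
I_q(F,t)\le t^{-(n-1)(1/p-1/q)}I_p(F,t),\qquad p\le q.
\end{equation}

\begin{lemma}\label{basic}
Let $F$ be polyharmonic in $\Omega$.
\begin{enumerate}
\item[(a)] If $F\in E^p_\sigma$, then $\nabla F\in E^p_{\sigma-1}$ and $I_p(F,t)=o(t^\sigma)$.
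\item[(b)] If $p\le1$ and $F\in E^p_\sigma$, then $F\in E^1_{\sigma-\eta}$.
\item[(c)] If $p\le1$, $\sigma<0$ and $\nabla F\in E^p_{\sigma-1}$, then $F\in E^p_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $F_Q$ and $\ell_Q(\nabla F)_Q$ are bounded by a constant times the $L^p$ average of $F$ over a slightly larger cube \cite[Lemmas 5 and 6]{Pav}. Hence $F\in E^p_\sigma$ if and only if $\sum_tt^{-\sigma p}I_p(F,t)^p<\infty$. This and \eqref{embed} give (a) and (b).

For (c), integrate along normals to get $F_Q\lesssim1+\sum\ell_{Q'}(\nabla F)_{Q'}$, where $Q'$ runs over the cubes above $Q$. Take $p$-th powers, and use that the sum of $\ell_Q^{n-1-\sigma p}$ over the cubes below $Q'$ is $O(\ell_{Q'}^{n-1-\sigma p})$.
\end{proof}

\subsection{The Dirichlet problem}
We use the classical theory \cite{LM} in the following form. An $N$-harmonic function that grows at most like a power of $1/\delta$ has \emph{Dirichlet data}: the distributional limits, along parallel surfaces, of its inner normal derivatives of orders $0,\dots,N-1$. These data determine the function. Convergence of the data in a Sobolev space $H^{-s}(\partial\Omega)$ implies locally uniform convergence of the solutions, with a uniform bound by a power of $1/\delta$.

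By Lemma \ref{basic}, the data of orders $0,\dots,l$ vanish when $I_1(u,t)=o(t^l)$. Using Lemma \ref{basic}(b) for $p\le1$ and H\"older's inequality for $p>1$, we obtain the following.

\begin{lemma}\label{easy}
If $u\in E^p_\sigma$ is $N$-harmonic and $\sigma\ge N-1+\max\{\eta,0\}$, then $u=0$.
\end{lemma}

Let $G$ be the Green function of $\Delta^N$ with Dirichlet conditions. Krasovski\u\i's estimates (\cite{Kra}; see also \cite{DS}) give
\[
|\partial_x^{\gamma'}\partial_y^\gamma G(x,y)|\lesssim|x-y|^{-n-b}\qquad(|\gamma'|=N,\ |\gamma|\le N+b,\ b\ge0).
\]
Join $x$ to $\partial\Omega$ by a segment of length $O(\delta(x))$ that makes an angle at least $\pi/4$ with $y-x$. Taylor's formula along this segment yields
\begin{equation}\label{green}
|\partial_y^\gamma G(x,y)|\lesssim\int_0^{C\delta(x)}\frac{t^{N-1}\,dt}{(t+|x-y|)^{n+b}},\qquad|\gamma|\le N+b.
\end{equation}

\begin{lemma}\label{exist}
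For all $p>0$, we have $\PH^p_{N,\alpha}(\Omega)\ne\{0\}$ if $\alpha>\beta^*(N,p)$.
\end{lemma}

\begin{proof}
The solution with data $(0,\dots,0,1)$ is $O(\delta^{N-1})$. Up to sign, it is the integral over $a\in\partial\Omega$ of the $N$-harmonic functions $K_a:=\partial_{\nu_y}^NG(\cdot,a)$, so some $K_a$ is nonzero. By \eqref{green}, $|K_a(x)|\lesssim\delta(x)^N|x-a|^{-n}$. Now apply \eqref{model}.
\end{proof}

The inequality $\alpha\le\beta^*$ means $\sigma\ge\max\{N-1,\min\{N,N-1+\eta\}\}$. We therefore have the following reduction.
\begin{equation}\label{reduce}
\parbox{0.85\textwidth}{To prove uniqueness for all $\alpha\le\beta^*$, it suffices to consider $p<\frac{n-1}n$ and to show that $E^p_N$ contains no $N$-harmonic $u\neq0$.}
\end{equation}

\section{Proof of Theorem \ref{thmA}}

We first compare an $N$-harmonic function with a harmonic one. Let $\rho\in C^\infty(\overline\Omega)$ be positive in $\Omega$ and equal to $\delta$ near $\partial\Omega$.

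\begin{lemma}\label{compare}
Let $g$ be a distribution on $\partial\Omega$ and $h$ its harmonic extension. Let $u$ be the $N$-harmonic function with data $(0,\dots,0,g)$. For every sufficiently large integer $\Lambda$,
\[
\Bigl|u-\frac{\rho^{N-1}h}{(N-1)!}\Bigr|\lesssim\delta^NW,\qquad W(x):=\sum_Q\Bigl(\frac{\ell_Q}{\ell_Q+|x-x_Q|}\Bigr)^{n+\Lambda}h_Q .
\]
\end{lemma}

\begin{proof}
By approximation and dominated convergence we may assume that $g$ is smooth. The function $v:=u-\rho^{N-1}h/(N-1)!$ has zero Dirichlet data. If $H$ is harmonic, then $\Delta(aH)=2\nabla a\cdot\nabla H+H\Delta a$. Hence $\Delta^Nv=\mathbf Th$, where $\mathbf T$ is a differential operator of order at most $N$ with smooth coefficients. Since $G(x,\cdot)$ vanishes to order $N$ on $\partial\Omega$,
\[
v(x)=\int_\Omega K(y)h(y)\,dy,\qquad K:=\mathbf T^t_yG(x,\cdot).
\]

Split $K$ by a smooth partition of unity. One piece is supported in $B(x,\delta(x)/2)$. By \eqref{green} its $L^1$ norm is $O(\delta(x)^N)$, so it contributes $O(\delta(x)^NW(x))$. The other pieces $K_r$, where $r$ runs over the dyadic multiples of $\delta(x)$, are supported where $|y-x|\approx r$ and satisfy $|\nabla^bK_r|\lesssim\delta(x)^Nr^{-n-b}$.

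To these pieces we apply a device of Bell \cite{Bell}. Let $y'$ be the boundary point nearest to $y$, let $\chi$ be a cutoff equal to $1$ near $0$ and with small support, and put
\[
\psi(y):=\chi(\delta(y)/r)\sum_{a=2}^{\Lambda+1}\delta(y)^a\psi_a(y').
\]
The functions $\psi_a$ are determined successively by requiring that $K_r-\Delta\psi$ vanish to order $\Lambda$ on $\partial\Omega$. They satisfy $|\nabla^b\psi_a|\lesssim\delta(x)^Nr^{2-n-a-b}$. Thus $K_r-\Delta\psi$ is supported where $|y-x|\approx r$ and is $O(\delta(x)^Nr^{-n-\Lambda}\delta(y)^\Lambda)$. Since $\int h\Delta\psi=0$, summation over $r$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Lemma \ref{exist} and \eqref{reduce}, it remains to consider an $N$-harmonic $u\in E^p_N$ with $p<\frac{n-1}n$. We may take $u$ real. The hypothesis on $p$ gives $\eta\le2$, so the data of $u$ have the form $(0,\dots,0,g)$. With $h$ and $W$ as in Lemma \ref{compare},
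\begin{equation}\label{hW}
|h|\lesssim\delta^{1-N}|u|+\delta W,\qquad I_p(u,t)=o(t^N).
\end{equation}
For $p\le q\le1$, taking $q$-th powers term by term gives
\begin{equation}\label{schur}
I_q(W,t)^q\lesssim\sum_{s\ge t}I_q(h,s)^q+\sum_{s<t}(s/t)^{(n+\Lambda)q-n+1}I_q(h,s)^q ,
\end{equation}
where $s$ is dyadic and $\Lambda$ is as large as we please. We start from a bound $I_p(h,t)\lesssim t^{-a}$, with $a$ a positive half-integer. By \eqref{hW} and \eqref{schur} the exponent can be raised by one, repeatedly, until it equals $\frac12$. One more application gives $I_p(h,t)\lesssim t$. In particular, $h\to0$ along almost every normal.

Suppose now that $I_q(h,t)\lesssim t$ for some $q\in[p,1]$. If $(n-1)(1/q-1)<1$, then $I_1(h,t)\to0$ by \eqref{embed}. Then $g=0$, and hence $u=0$.

Otherwise, define $q'<1$ by $(n-1)(1/q-1/q')=\frac12$. Then $I_{q'}(h,t)\lesssim t^{1/2}$, and so $I_{q'}(W,t)\lesssim1$. By \eqref{hW} and the interior gradient estimate, the restriction of $|\nabla h|^p$ to the surface $\{\delta=t\}$ is at most the sum of two terms. One tends to $0$ in $L^1$ as $t\to0$, and the other is bounded in $L^{q'/p}$.

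The function $|\nabla h|^p$ is subharmonic because $p\ge\frac{n-2}{n-1}$ \cite[Theorem A]{SW}. Majorize it in $\{\delta>t\}$ by its Poisson integral and pass to a weak limit. We get
\[
|\nabla h(x)|^p\lesssim\int_{\partial\Omega}\frac{\delta(x)}{|x-\xi|^n}F(\xi)\,dS(\xi),\qquad F\in L^{q'/p}(\partial\Omega).
\]
As $q'/p>1$, the nontangential maximal function of $\nabla h$ belongs to $L^{q'}$. Integrating along normals gives $I_{q'}(h,t)\lesssim t$. After finitely many such steps we reach the first alternative.
\end{proof}

\section{The jet system}

From now on, $\Omega$ is an analytic Jordan domain and $x$ is a complex variable. Let $z$ map a neighborhood of the unit circle $\bbT$ conformally so that $\bbT$ goes to $\partial\Omega$ and the inner side of $\bbT$ goes into $\Omega$. Except in Section 6, we take $z=\varphi$. Put
\[
\zeta^*:=1/\bar\zeta,\qquad w(\zeta):=\overline{z(\zeta^*)}.
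\]

\subsection{The jets of a polyharmonic function}
Every $N$-harmonic function in $\Omega$ has the form $u(x)=A(x,\bar x)+B(x,\bar x)$, where
\[
A(X,Y)=\sum_{l<N}f_l(X)Y^l,\qquad B(X,Y)=\sum_{i<N}X^ig_i(Y).
\]
Here the $f_l$ are holomorphic in $\Omega$, and the $g_i$ in its mirror image in the real axis. On thin annuli on the two sides of $\bbT$, define the holomorphic functions
\[
C_{il}(\zeta):=\begin{cases}\phantom{-}\partial_X^i\partial_Y^lA(z(\zeta),w(\zeta)),&|\zeta|<1,\\-\partial_X^i\partial_Y^lB(z(\zeta),w(\zeta)),&|\zeta|>1.\end{cases}
\]
We call $i+l$ the \emph{level} of $C_{il}$. On both sides,
\begin{equation}\label{rec}
C_{il}'=z'C_{i+1,l}+w'C_{i,l+1}.
\end{equation}
On the inner and the outer side, respectively,
\begin{equation}\label{recover}
A(z,Y)=\sum_{l<N}C_{0l}\frac{(Y-w)^l}{l!},\qquad B(X,w)=-\sum_{i<N}C_{i0}\frac{(X-z)^i}{i!}.
\end{equation}

We use the notation $E^p_\sigma$ on these annuli too, with $\delta=|1-|\zeta||$. A holomorphic function on them is called \emph{matched} if it is of Hardy class $H^p$ on each side and its two boundary functions agree almost everywhere on $\bbT$. A matched function that vanishes on one side vanishes on both. If it is of class $H^1$ on each side, it continues holomorphically across $\bbT$.

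\begin{lemma}\label{match}
Let $p\le1$, let $\sigma$ be an integer, and let $u\in E^p_\sigma$ be $N$-harmonic.
\begin{enumerate}
\item[(a)] If $i+l>\sigma$, then $C_{il}\in E^p_{\sigma-i-l}$.
\item[(b)] If $i+l\le\sigma$, then $C_{il}$ belongs to $E^p_{-1}$ and is matched. It vanishes if moreover $\max\{i,l\}\ge N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $A_{il}(x):=\partial_X^i\partial_Y^lA(x,\bar x)$. This is $0$ if $l\ge N$, and it is $\partial^i\bar\partial^lu$ if $i\ge N$. So $A_{il}\in E^p_{\sigma-i-l}$ when $i+l\ge2N-1$. Descending by Lemma \ref{basic}(c), we get the same for all $i+l>\sigma$, and $A_{il}\in E^p_{-1/2}$ for $i+l\le\sigma$.

For $|\zeta|<1$ and $x=z(\zeta)$,
\[
C_{il}(\zeta)=\sum_{t<N}A_{i,l+t}(x)\frac{(w(\zeta)-\bar x)^t}{t!},\qquad|w(\zeta)-\bar x|\lesssim\delta(x).
\]
This proves (a) on the inner side. It also shows that $C_{il}-A_{il}\in E^p_0$ for $i+l\le\sigma$. The outer side is treated in the same way, with $B$ and the point $\zeta^*$.

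Hence, for $i+l\le\sigma$, we have $C_{il}\in E^p_{-1}$ and
\[
C_{il}(\zeta)-C_{il}(\zeta^*)-\partial^i\bar\partial^lu(x)\in E^p_0 .
\]
By \eqref{rec}, $C_{il}'\in E^p_{-1}$, which implies that $C_{il}\in H^p$ on each side \cite{Fle}. Since $\partial^i\bar\partial^lu\in E^p_0$, the radial limits from the two sides agree almost everywhere. Finally, if $\max\{i,l\}\ge N$, then $C_{il}$ vanishes on one side by its definition.
\end{proof}

For the rest of this section, fix $2\le j\le N+1$ and put $k:=N+j-1$. Let $\Sigma_k$ be the following system for the functions $C_{il}$ of level less than $k$:
\[
\eqref{rec}\text{ holds for }i+l<k-1,\qquad C_{il}=0\text{ if }\max\{i,l\}\ge N .
\]
By Lemma \ref{match}, the jets of an $N$-harmonic $u\in E^p_{k-1}$ solve $\Sigma_k$.

\subsection{Poles}
Let $C$ be a solution of $\Sigma_k$ that is meromorphic near $a\in\bbT$. If an entry of level below $k-1$ has a pole at $a$, then by \eqref{rec} some entry of the next level has a pole of higher order. We say that $C$ has a \emph{pole of order $M$} at $a$ if the largest pole order at level $k-1$ is $M-1\ge1$. An entry of level $t$ is then regular or has a pole of order at most $M-k+t$.

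\begin{lemma}\label{poles}
\begin{enumerate}
\item[(a)] Every pole of a solution of $\Sigma_k$ has order at least $2j$. If $j=N+1$, there are no poles.
\item[(b)] Suppose that the jets of $u$ solve $\Sigma_k$ and continue meromorphically across $\bbT$, with poles of order at most $M$. Then $u$ satisfies \eqref{polebound}. If there are no poles, then $u=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $j=N+1$, all entries of level $k-1$ vanish. Let $j\le N$, and suppose that a pole at $a$ has order $M<2j$. Then the entries of level $N-j$ are regular at $a$.

For $i+l=k-1$, let $\gamma_l$ be the coefficient of $(\zeta-a)^{1-M}$ in $(z')^i(w')^lC_{il}$. It vanishes unless $j-1\le l\le N-1$. Differentiate the entries of level $N-j$ exactly $2j-2$ times by \eqref{rec}, and compare the coefficients of $(\zeta-a)^{1-M}$. This gives
\[
\sum_t\binom{2j-2}{t}\gamma_{l+t}=0,\qquad0\le l\le N-j .
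\]
The matrix of this square system is a Toeplitz matrix with symbol $(2+2\cos\theta)^{j-1}$, so it is positive definite. Hence all $\gamma_l$ vanish, a contradiction.

(b) By \eqref{recover}, $u$ is real analytic up to $\partial\Omega$ off the finite set $Z$ of the images of the poles, and $|\nabla^ku|\lesssim1+\sum_{a\in Z}|x-a|^{-M}$. On $\partial\Omega\setminus Z$ all derivatives of order less than $k$ vanish, because the two continuations of $C_{il}$ coincide. Apply Taylor's formula along a segment of length $O(\delta(x))$ from $x$ to $\partial\Omega$ that stays at distance $\gtrsim\operatorname{dist}(x,Z)$ from $Z$. If $Z$ is empty, $u$ has zero Dirichlet data.
\end{proof}

\subsection{The normal form}
Let $\cK$ be the field $\bbC(\zeta)$ if $\varphi$ is rational, and otherwise the field of germs of meromorphic functions along $\bbT$. Introduce symbols $c_{il}$ for $i,l<N$ and $i+l<k$. Let $\cM$ be the vector space over $\cK$ with basis
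\[
c_{il}\quad(i+l<k-1),\qquad D^ac_{il}\quad(i+l=k-1,\ a\ge0).
\]
The equations of $\Sigma_k$ and the Leibniz rule define a derivation $D$ on $\cM$. A solution $C$ of $\Sigma_k$ is the same thing as a $\cK$-linear map $\lambda\mapsto\lambda(C)$ from $\cM$ to functions that takes $D$ to $d/d\zeta$.

For $s\ge k-1$, let $F_s$ be spanned by the $c_{il}$ and the $D^ac_{il}$ in the basis with $a\le s-k+1$. For $s\le k-1$, define
\[
F_{s-1}:=\{\lambda\in F_s:\ D\lambda\in F_s\}.
\]
These are $\cK$-subspaces. They stabilize, as $s\to-\infty$, at a $D$-invariant subspace $F_{-\infty}$. The maps $F_{s-1}/F_{s-2}\to F_s/F_{s-1}$ induced by $D$ are $\cK$-linear and injective, and they are bijective for $s\ge k$. Choosing bases of the quotients successively, we find elements $e_1,\dots,e_{N-j+1}$ and integers $k-1\ge s_1\ge s_2\ge\cdots$ such that, for all $s$,
\begin{equation}\label{normal}
F_s=F_{-\infty}\oplus\bigoplus_{a+s_\nu\le s}\cK\,D^ae_\nu .
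\end{equation}

Put $\mu:=k+1-s_1$ if $j\le N$. If $j=N+1$, then $\cM=F_{-\infty}$ and we put $\mu:=\infty$.

Let $j\le N$. For any meromorphic $h$ there is a solution $C^h$ of $\Sigma_k$ with $e_1(C^h)=h$ on which $F_{-\infty}$ and the other $e_\nu$ vanish. By \eqref{normal},
\begin{equation}\label{Ch}
C^h_{il}=\sum_{a\le k-1-s_1}\lambda_{il,a}h^{(a)},\qquad\lambda_{il,a}\in\cK .
\end{equation}
Suppose that $h$ has a simple pole at a point of $\bbT$ where the $\lambda_{il,a}$ and the coefficients of $e_1$ are regular. Then $C^h$ has a pole there, of order at most $\mu$. So Lemma \ref{poles}(a) gives
\begin{equation}\label{mu}
\mu\ge2j .
\end{equation}

The next proposition is the main step. It shows that a function which decays faster than these generic poles allow can be singular at only finitely many boundary points.

\begin{proposition}\label{key}
Let $p\le1$, and let $M$ be an integer with $3\le M\le\mu$. If $u\in E^p_{k-1}\cap E^1_{k+1-M}$ is $N$-harmonic, then its jets of level less than $k$ continue meromorphically across $\bbT$, and all poles of this solution of $\Sigma_k$ have order less than $M$.
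\end{proposition}

\begin{proof}
Put $r:=k+1-M$ and $b:=k-1-r=M-2\ge1$. Lemma \ref{match}, applied with both exponents, shows that all $C_{il}$ of level less than $k$ are matched and belong to $E^1_{-b}$.

Let $\lambda\in F_r$. Then $\lambda,D\lambda,\dots,D^b\lambda$ lie in $F_{k-1}$, so they are combinations of the $c_{il}$. After multiplying $\lambda$ by a suitable nonzero polynomial, we may assume that all the coefficients in these combinations are holomorphic near $\bbT$. Then $H:=\lambda(C)$ is matched, and $H^{(b)}\in E^1_{-b}$. Integrating $b-1$ times as in Lemma \ref{basic}(c), we see that $H'$ is integrable with respect to area. Hence $H$ is of class $H^1$ on both sides, and it continues across $\bbT$.

Thus $\lambda(C)$ is meromorphic across $\bbT$ for every $\lambda\in F_r$. Since $M\le\mu$, the space $F_r$ contains $F_{-\infty}$ and all the $e_\nu$. By \eqref{normal}, every $C_{il}$ of level less than $k$ is meromorphic across $\bbT$. Finally, a function in $E^1_{-b}$ cannot have a pole of order $b+1=M-1$ or more on $\bbT$.
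\end{proof}

\section{Proof of Theorem \ref{thmB}: Part 1}

Here we prove everything except the statement on ellipses and the asymptotic formula for $M_N$. Recall that $\alpha=-1-\sigma p$ and, for $p\le1$, that $E^p_\sigma\cap\{\Delta^Nu=0\}\subset E^1_{\sigma+1-1/p}$.

Let $u\in E^p_\sigma$ be $N$-harmonic, and suppose that
\begin{equation}\label{below}
\alpha\le\min\{\beta^*,\,T_2(P_2),\dots,T_N(P_N)\}
\end{equation}
for some integers $P_j$. By \eqref{reduce} and Lemma \ref{easy}, we may assume that $p<\frac12$ and $\sigma\ge N$. There are two cases.

If $\sigma\ge2N-1$, take $j=N+1$. Proposition \ref{key} applies with a large $M$, and Lemma \ref{poles} gives $u=0$.

Otherwise, choose $2\le j\le N$ so that $k-1\le\sigma<k$, where $k=N+j-1$. Then $\alpha\le T_j(P_j)$ forces $\sigma\ge k-P_j+1/p$. Thus
\begin{equation}\label{class}
u\in E^p_{k-1}\cap E^1_{k+1-P_j}.
\end{equation}

\subsection*{Part (i)}
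The upper bound is Lemma \ref{exist}. For the lower bound take $P_j=2j$, which is allowed in Proposition \ref{key} by \eqref{mu}. A function satisfying \eqref{class} then has only poles of order less than $2j$, so it vanishes by Lemma \ref{poles}. Now compare \eqref{below} with \eqref{disk}.

\subsection*{Part (ii), first hypothesis}
Let $u\in E^p_N$ be $N$-harmonic, with $p<\frac12$. By Lemma \ref{match}(b), $C_{0N}=C_{N0}=0$. On the outer side this gives $\sum_{i<N}g_i^{(N)}(w(\zeta))\varphi(\zeta)^i=0$. The coefficients are holomorphic for $1<|\zeta|\le\infty$, so all $g_i^{(N)}$ vanish. By reflection, the relation $C_{N0}=0$ on the inner side shows that all $f_l^{(N)}$ vanish. So $u$ is a polynomial. Since $u\in E^p_N$, it has zero Dirichlet data, and $u=0$. The assertion follows from \eqref{reduce} and Lemma \ref{exist}.

\subsection*{Part (iii)}
Let $\varphi$ be rational, and let $2\le j\le N$. We first show that $M_j\le\mu$.

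Let $S$ be a finite set containing $\infty$ and the poles of $z$, $w$, the $\lambda_{il,a}$ and the coefficients of $e_1$. Choose a rational function $h\ne0$ that vanishes to very high order on $S$ and whose poles are simple and lie on $\bbT$. This is possible if we allow enough poles. The rational solution $C^h$ in \eqref{Ch} has poles only on $\bbT$, of order at most $\mu$, and it vanishes to high order on $S$.

Consequently, the formulas \eqref{recover}, applied to $C^h$ for $|\zeta|<1$ and for $1<|\zeta|\le\infty$, define polynomials $A$ and $B$ with holomorphic coefficients. The jets of the resulting $N$-harmonic function $u$ agree with $C^h$ at all levels less than $k$. Indeed, by \eqref{rec} all entries are determined by the $C_{0l}$, and also by the $C_{i0}$.

If $u$ were zero, $A=-B$ would be a polynomial in $X$ and $Y$, and $C^h$ would have no poles on $\bbT$. So $u\ne0$, and Lemma \ref{poles}(b) gives $M_j\le\mu$.

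If \eqref{polebound} holds with some $M<2j$, then by \eqref{model} $u$ satisfies \eqref{class} with $P_j=2j$ and a small $p$, so $u=0$. Hence $M_j\ge2j$.

By \eqref{model}, a function that realizes $M_j$ belongs to $\PH^p_{N,\alpha}(\Omega)$ for all $\alpha>T_j(M_j)$. Conversely, let $u$ satisfy \eqref{class} with $P_j=M_j$. Proposition \ref{key} and Lemma \ref{poles}(b) give \eqref{polebound} with $M=M_j-1$. By the minimality of $M_j$, we have $u=0$. This proves the formula for $\beta_\Omega$, including the endpoint.

For use in Section 7 we record the following.
\begin{equation}\label{rational}
\parbox{0.85\textwidth}{$M_j$ is the least $M$ such that the jets of some $N$-harmonic $u\ne0$ form a rational solution of $\Sigma_k$ whose poles on $\bbT$ have order at most $M$.}
\end{equation}
If $M_j=\mu$, this follows from the construction above. If $M_j<\mu$, apply Proposition \ref{key} with $M=M_j+1$ to a function that realizes $M_j$. Its jets are meromorphic across $\bbT$ and on both sides of it, so they are rational.

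\section{Proof of Theorem \ref{thmB}: Part 2}

We turn to the ellipse. In this section $D:=\zeta\,d/d\zeta$. We need to know that differential equations carry over from one side of $\bbT$ to the other.

\begin{lemma}\label{transfer}
Let $H_0,\dots,H_b$ be matched. If $\sum_aD^aH_a$ vanishes on one side of $\bbT$, then it vanishes on the other.
\end{lemma}

\begin{proof}
We use induction on $b$, the case $b=0$ being clear. Let $b\ge1$, and suppose that the sum vanishes on the inner side. Dividing the Laurent coefficients by their index preserves $H^p$. Doing so $b-1$ times, we see that $DH_b\in H^p$ on the inner side.

Consider the matched functions $(H_b(e^{it}\zeta)-H_b(\zeta))/(it)$. Their $L^p(\bbT)$ norms are controlled, uniformly in $t$, by that of the inner nontangential maximal function of $DH_b$. By the density of Laurent polynomials in $H^p$, they therefore converge in $L^p(\bbT)$ to the inner boundary function of $DH_b$ as $t\to0$. On the outer side they converge to $DH_b$ locally uniformly, and hence in $H^p$. So $DH_b$ is matched. Replacing $H_{b-1}$ by $H_{b-1}+DH_b$ lowers $b$ by one.
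\end{proof}

After a similarity, the ellipse is parametrized by
\[
z=\zeta+q/\zeta,\qquad w=1/\zeta+q\zeta,\qquad0<q<1 .
\]
The substitution $\iota_1:\zeta\mapsto q/\zeta$ fixes $z$, and $\iota_2:\zeta\mapsto1/(q\zeta)$ fixes $w$. Both anticommute with $D$. Let $R$ be the ring of rational functions whose poles lie at $0$, at $\infty$, or on the circles $|\zeta|=q^{\nu+1/2}$, $\nu\in\mathbb Z$. This ring is invariant under $D$, $\iota_1$ and $\iota_2$, and its elements are holomorphic near $\bbT$. The functions $Dz$, $Dw$, $w-\iota_1w$ and $z-\iota_2z$ are units in $R$.

Let $u\in E^p_N$ be $N$-harmonic, with $p<\frac12$. By \eqref{reduce}, it suffices to prove that $u=0$. The jets $C_{il}$ of level at most $N$ are matched, and $C_{0N}=C_{N0}=0$.

On the annulus $q<|\zeta|<1$, these jets generate an $R[D]$-module of meromorphic functions. By \eqref{rec} and \eqref{recover}, it is also generated by the functions $f_l(z)$, so $\iota_1$ acts on it. In the same way, $\iota_2$ acts on the module that they generate on $1<|\zeta|<1/q$. By Lemma \ref{transfer}, the two sets of generators satisfy the same relations. We identify the two modules and obtain one module $\mathcal N$ on which both $\iota_1$ and $\iota_2$ act.

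By a \emph{gauge} we mean a function $o:\mathcal N\to[-\infty,\infty)$, not identically $-\infty$, such that
\[
o(H+H')\le\max\{o(H),o(H')\},\qquad o(\lambda H)\le o(H)\ \ (\lambda\in R),\qquad o(DH)=o(H)+1 .
\]
If $o$ is a gauge, so are $o\iota_1$ and $o\iota_2$.

\begin{lemma}\label{nogauge}
There is no gauge on $\mathcal N$.
\end{lemma}

\begin{proof}
Given a gauge $o$, put
\[
\nu:=\max_{i+l\le N}\bigl(o(C_{il})-i-l\bigr),\qquad a(o):=\max_{l<N}o(C_{0l})-\nu,\qquad b(o):=\max_{i<N}o(C_{i0})-\nu .
\]
The number $\nu$ is finite. By \eqref{rec}, the maximum that defines it is attained at some $C_{0l}$ and at some $C_{i0}$. Hence $a(o)$ and $b(o)$ lie in $[0,N-1]$. We claim that
\begin{equation}\label{ineq}
a(o)+b(o)\ge N,\qquad a(o)+a(o\iota_1)\le N-1,\qquad b(o)+b(o\iota_2)\le N-1 .
\end{equation}

For $i+l\le N$, let $\gamma_{il}$ be the class of $(Dz)^i(Dw)^lD^{N-i-l}C_{il}$ in the vector space $\{o\le\nu+N\}/\{o<\nu+N\}$. These classes are not all zero, and \eqref{rec} gives $\gamma_{il}=\gamma_{i+1,l}+\gamma_{i,l+1}$ for $i+l<N$. So $\gamma_{il}=\Phi(t^i(1-t)^l)$ for a nonzero linear map $\Phi$ on the polynomials in $t$ of degree at most $N$. Now $\gamma_{0l}=0$ for $a(o)<l\le N$, and $\gamma_{i0}=0$ for $b(o)<i\le N$. Thus $\Phi$ annihilates the multiples of $(1-t)^{\lfloor a(o)\rfloor+1}$ and of $t^{\lfloor b(o)\rfloor+1}$. If $a(o)+b(o)<N$, the two exponents add up to at most $N+1$, and these multiples span the whole space. This proves the first inequality.

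The $C_{0l}$ and the $\iota_1C_{0l}$ are the derivatives of the same polynomial $A(z,Y)$, at $Y=w$ and at $Y=\iota_1w$ respectively. Hence
\[
\tau:=\max_lo(f_l(z))=\max_lo(C_{0l})=\max_lo(\iota_1C_{0l}).
\]
We have $o(C_{0l})\le\nu+l<\tau$ for $l<a(o)$, and similarly $o(\iota_1C_{0l})<\tau$ for $l<a(o\iota_1)$. Suppose that there were $N$ such derivatives in all. Since $w-\iota_1w$ is a unit, Hermite interpolation would express every $f_l(z)$ through them with coefficients in $R$. This contradicts the definition of $\tau$. The second inequality follows, and the third is proved in the same way with $B$.

Using \eqref{ineq} four times, we get $b(o\iota_1)\ge a(o)+1$ and then $a(o\iota_1\iota_2)\ge a(o)+2$. Iteration contradicts the bound $a\le N-1$.
\end{proof}

For $H\in\mathcal N$, let $o(H)$ be the infimum of those $s$ such that, for all large integers $e$,
\[
D^eH=O\bigl((1-|\zeta|)^{-s-e}\bigr)\qquad\text{as }|\zeta|\uparrow1 .
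\]
This function is less than $+\infty$ and has the three properties of a gauge. By Lemma \ref{nogauge}, it is identically $-\infty$. So the $f_l$ are smooth up to the boundary. The same argument on the outer side shows that the $g_i$ are smooth up to the boundary. Hence $u\in C^\infty(\overline\Omega)\cap E^p_N$, and therefore $u=0$.

\section{Proof of Theorem \ref{thmC}}

We compute the last tooth, which also completes the proof of Theorem \ref{thmB}. Let $\varphi$ be rational of degree $m$. Let $V_N$ be the span of the functions $z^iw^l$ with $i,l<N$. Let $L_N\supset V_N$ be the space of rational functions with poles bounded by $(N-1)\mathfrak d$, so that $\dim L_N=2m(N-1)+1$ and $L_2=L$.

\begin{lemma}\label{forms}
We have $M_N\le M$ if and only if the following holds. There is a nonempty finite set of points $a\in\bbT$, and for each of them a nonzero linear combination $\Lambda_a$ of derivatives at $a$ of orders less than $M$, such that each $\Lambda_a$ annihilates $V_N$ and $\sum_a\Lambda_a$ annihilates $L_N$.
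\end{lemma}

\begin{proof}
Take $j=N$, so that $k=2N-1$. Form the polynomial
\[
\Pi_\zeta(X,Y):=\sum_{i,l<N}C_{il}(\zeta)\frac{(X-z)^i(Y-w)^l}{i!\,l!}.
\]
The system $\Sigma_k$ says precisely that
\begin{equation}\label{dPi}
d\Pi_\zeta=(X-z)^{N-1}(Y-w)^{N-1}\omega
\end{equation}
for a one-form $\omega$, which is a constant multiple of $dC_{N-1,N-1}$. The poles of $C$ on $\bbT$ are those of $\omega$, with the same orders.

Suppose that $C$ is rational and consists of the jets of some $u\ne0$. For $|\zeta|<1$, $\Pi_\zeta$ is the Taylor polynomial of $A$ in the variable $X$ at $z(\zeta)$. For $|\zeta|>1$, it is that of $-B$ in the variable $Y$ at $w(\zeta)$. So the coefficients of $\Pi_\zeta$ are rational and have poles only on $\bbT$. By \eqref{dPi}, for every $h\in V_N$ the form $h\omega$ is holomorphic off $\bbT$ and has no residues.

Conversely, let $\omega\neq0$ be a rational form with this property. Integrate \eqref{dPi}, and put $A(z,Y):=\Pi_\zeta(z,Y)$ for $|\zeta|<1$ and $B(X,w):=-\Pi_\zeta(X,w)$ for $|\zeta|>1$. As in Section 5, this defines an $N$-harmonic $u\neq0$ whose jets are the given solution.

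All the forms $h\omega$ are holomorphic off $\bbT$ exactly when $\omega$ is holomorphic there and vanishes on $(N-1)\mathfrak d$. The principal part of $\omega$ at $a$ is encoded by the functional $\Lambda_a(h):=\operatorname{Res}_a(h\omega)$. By the residue theorem and its converse, such a form with prescribed principal parts exists if and only if $\sum\Lambda_a$ annihilates $L_N$. Now apply \eqref{rational}.
\end{proof}

At every point of $\bbT$ there is a nonzero functional of order at most $\dim V_N$ that annihilates $V_N$. Any $\dim L_N+1$ of these are linearly dependent on $L_N$. Therefore
\begin{equation}\label{upper}
M_N\le\dim V_N+1 .
\end{equation}

\subsection*{The asymptotic formula for $M_N$}
The map $\zeta\mapsto(z,w)$ is birational onto its image. Otherwise, a generic $\zeta\in\bbT$ would have the same image as some $\zeta'\ne\zeta$. Then $|\zeta'|>1$ because $z$ is injective on $\overline\disk$, and $|\zeta'|<1$ because $w$ is injective outside $\disk$.

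Hence the irreducible relation between $z$ and $w$ has degree $m$ in each variable. For $N\ge m$ it follows that
\[
\dim V_N=N^2-(N-m)^2=\dim L_N-c,\qquad c:=(m-1)^2 .
\]
By \eqref{upper}, $M_N\le2mN-m^2+1$.

Fix $a\in\bbT$, and let $O_N$ be the set of the orders of vanishing at $a$ of the nonzero elements of $V_N$. For $N\ge m$, it consists of all but $c$ of the integers in $[0,2m(N-1)]$, and it contains $0$. Also $O_{c+1}$ contains $0,1,\dots,c$, and $O_N+O_{c+1}\subset O_{N+c}$. So $O_{N+c}$ contains every integer in $[0,2m(N-1)]$.

A functional of exact order $t$ at $a$ cannot annihilate a function that vanishes to exact order $t$ there. By Lemma \ref{forms}, $M_{N+c}\ge2m(N-1)+2$. Thus $M_N=2mN+O(1)$, and the proof of Theorem \ref{thmB} is complete.

\begin{proof}[Proof of Theorem \ref{thmC}]
Case (a) is Theorem \ref{thmB}(ii). Let $\varphi$ be rational. By Theorem \ref{thmB}(iii) and \eqref{upper}, $M_2$ is $4$ or $5$, and these values give the curves in (c) and (b). So we must decide when $M_2=4$.

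Regard $V_2$ as the span of $1,x,\bar x,|x|^2$ on $\partial\Omega$. Translate a given boundary point $a$ to the origin, and let $\mathbf t$ be the unit tangent there. Define $\ell_a$ by the same formula as at a vertex. The Frenet equations give
\[
\ell_a(1)=\ell_a(|x|^2)=0,\qquad\ell_a(x)=i\kappa_s(a)\mathbf t,\qquad\ell_a(\bar x)=-i\kappa_s(a)\bar{\mathbf t}.
\]
The functions $1,x,|x|^2$ vanish at $a$ to exact orders $0,1,2$. The function $\frac12\kappa(a)|x|^2-\operatorname{Im}(\bar{\mathbf t}x)$ vanishes to order at least $3$, and its third derivative is $-\kappa_s(a)$. So a nonzero functional of order at most $3$ that annihilates $V_2$ exists only if $a$ is a vertex, and then it is a multiple of $\ell_a$. By Lemma \ref{forms}, $M_2=4$ if and only if the $\ell_a$ of the vertices are linearly dependent on $L$.

If $v\le m/2$, then $4v\le\dim L$. By Hermite interpolation, $L$ then realizes arbitrary jets of order $3$ at the vertices, so the $\ell_a$ are independent. If $\Omega$ is not a disk, then $\dim V_2=4$, and the $\ell_a$ are functionals on the space $L/V_2$ of dimension $2m-3$. They are therefore dependent when $v\ge2m-2$. For the disk every point is a vertex. The last assertion follows from the four vertex theorem.
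\end{proof}

\section{Concluding remarks}

In the plane, the cases of Problem \ref{prob} that we leave open for analytic Jordan domains are those in which $N\ge3$, $p<\frac13$, and $\varphi$ is not rational but satisfies an equation of degree less than $N$ with coefficients holomorphic outside $\overline\disk$. Among these we have treated only the ellipses.

\begin{problem}
Is $\beta_\Omega=\beta^*$ for every analytic Jordan domain that is not a quadrature domain?
\end{problem}

Lemma \ref{forms} describes $M_N$ in terms of the rational curve $(z,w)$. The integers $M_j$ with $2\le j<N$ are determined by \eqref{rational}, but we have no equally explicit description of them.

\begin{problem}
Compute $M_2,\dots,M_N$ for a generic rational map of degree $m$.
\end{problem}

Finally, the proof of Theorem \ref{thmA} stops at the exponent of Stein and Weiss. For $n\ge3$ and $p<\frac{n-2}n$, the examples of Aleksandrov \cite{Ale} show that $\beta^*$ is not the critical curve of the ball even for $N=1$; see \cite[Section 9]{LPS}. The exact curve for $p<\frac{n-2}{n-1}$ is not determined here. Theorem \ref{thmC} suggests that for $N\ge2$ it depends on the domain.

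\end{document}
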